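\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{r}
\DeclareMathOperator{\tw}{tw}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\title{A short proof of Legendrian simplicity for cablings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Tosun's two theorems on sufficiently positive and sufficiently negative cables of a Legendrian simple knot type. Both proofs start from a Legendrian core with the largest available Thurston--Bennequin invariant in the complement of the cable, and both end with a division with remainder.
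\end{abstract}

\maketitle

\section{Introduction}

A Legendrian knot in $(S^3,\xi_{std})$ has two classical invariants, the Thurston--Bennequin invariant $\tb$ and the rotation number $\rot$. An oriented knot type is \emph{Legendrian simple} if these determine its Legendrian representatives up to Legendrian isotopy. Etnyre and Honda \cite{EH05} showed that cabling preserves simplicity for uniformly thick knot types, but not in general. Tosun \cite{T} replaced uniform thickness by conditions on the cabling slope. Chakraborty, Etnyre and Min \cite{CEM} later recovered his theorems from a classification that also covers non-simple knot types. Our aim is a shorter route to Tosun's theorems.

\subsection{Cabling} Let $\mu,\lambda$ be the meridian and Seifert longitude of a knot type $\K$. The cable $\K_{(p,q)}$ is the knot type of the curve $p\mu+q\lambda$ on the boundary of a tubular neighborhood. We give this curve \emph{slope} $p/q$, the reciprocal of the convention in \cite{T}. Since $\K_{(p,1)}=\K$, and changing both signs only reverses orientation, we assume $q\ge2$. Throughout,
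\[
n=\lfloor p/q\rfloor,\qquad m=n+1 .
\]
Unless stated otherwise, a solid torus has convex boundary and core of type $\K$. Its \emph{slope} is that of its dividing curves, and a \emph{thickening} of it is a larger concentric solid torus. For a Legendrian knot $K$ of type $\K$, let $K_{(p,q)}$ be a ruling curve of slope $p/q$ on the boundary of a standard neighborhood $N(K)$. We write $S_\pm$ for the two stabilizations.

\subsection{The contact width and positive cables} The \emph{contact width} $\omega(\K)$ is the supremum of the slopes of all solid tori. It is at least the maximal Thurston--Bennequin invariant $\overline{\tb}(\K)$.

\begin{theorem}[Tosun \cite{T}]\label{pos}
Let $\K$ be Legendrian simple, with $\omega(\K)\in\Z$ and $p/q>\omega(\K)$. Then $\K_{(p,q)}$ is Legendrian simple. Each of its Legendrian representatives is $S_+^aS_-^b(K_{(p,q)})$ for a unique Legendrian $K$ of type $\K$ and unique $0\le a,b<q$. The non-destabilizable ones are exactly the $K_{(p,q)}$ with $K$ non-destabilizable, and
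\[
\tb(K_{(p,q)})=pq-|p-q\tb(K)|,\qquad \rot(K_{(p,q)})=q\rot(K).
\]
In particular $\overline{\tb}(\K_{(p,q)})=pq-|p-q\,\overline{\tb}(\K)|$, and the rotation numbers at this level are the $q\rot(K)$ with $\tb(K)=\overline{\tb}(\K)$.
\end{theorem}

\subsection{The lower width and negative cables} A solid torus is \emph{non-thickenable} if all its thickenings have the same slope. In \cite{T} the \emph{lower width} $\ell\omega(\K)$ is introduced as the infimum of the slopes of such tori. It is used there as the level to which thinner tori can be thickened: every solid torus of slope less than $\ell\omega(\K)$ has a thickening of slope $\ell\omega(\K)$. We read the hypothesis below in the same way; see Remark~\ref{reading}.

\begin{theorem}[Tosun \cite{T}]\label{neg}
Let $\K$ be Legendrian simple, with $\ell\omega(\K)\in\Z$ and $p/q<\ell\omega(\K)$. Then $\K_{(p,q)}$ is Legendrian simple,
\[
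\overline{\tb}(\K_{(p,q)})=pq=\omega(\K_{(p,q)}),
\]
and the rotation numbers at this level are the numbers $\pm(p-qm+q\rot(K))$, where $K$ has type $\K$ and $\tb(K)=m$.
\end{theorem}

The proof needs less than this hypothesis. It uses only that $\overline{\tb}(\K)\ge m$ and that
\begin{equation}\label{star}
\text{every solid torus of slope in $(n,m)$ has a thickening of slope $m$.}\tag{$*$}
\end{equation}

\begin{remark}\label{reading}
To deduce a thickening property from the infimum alone, one must exclude an infinite sequence of ever smaller thickenings. This point is not addressed in \cite{T}. In Section~\ref{inf}, which is otherwise not needed, we deduce \eqref{star} from the infimum whenever $p/q\notin(-1,0)$. For $-1<p/q<0$ we have no such deduction, and we rely, as \cite{T} does, on the thickening property itself.
\end{remark}

\subsection{Idea of the proofs and outline} The established method \cite{EH05,T,CEM} puts a Legendrian cable $L$ on a convex torus. One has no control over the dividing set of this torus, so one compares it with other tori by intersection estimates in the Farey tessellation. We instead maximize $\tb$ among Legendrian cores in the complement of $L$. For a positive cable, the annulus from $L$ to the neighborhood of such a core $K$ has no bypass on the side of $K$. Hence $L$ is a stabilization of $K_{(p,q)}$. This one step bounds $\tb$, identifies the maximal representatives and destabilizes the others.

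The same lemma serves for negative cables. There the width is computed by lifting to the $1$-jet space of the circle, in place of the Euler class and sign-mixing argument of \cite{EH05,T,ELT}. A single normal form then gives simplicity in both theorems, with no case analysis of peaks and valleys.

Several ingredients are borrowed. The relation in Lemma~\ref{carry} appears in \cite{T,CEM}, and the normal form for positive cables is the diamond decomposition of \cite{CEM}. The standard negative cables and their relations go back to \cite{EH01,EH05}; see also \cite{CEMR}. The tori in Lemma~\ref{sandwich} are modeled on those in \cite{EH05}. Maximizing the twisting of a core in the complement of another curve is familiar from Seifert fibered spaces \cite{EHn}, and annuli between an unknot and its cable are used in \cite{DG}. Bounding twisting in a cover is a device from the study of $T^3$ \cite{Ka}. None of the classification results for cables is assumed here.

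Section~\ref{pre} states the general facts we use, and Section~\ref{main} contains the proofs.

\section{Preliminaries}\label{pre}

All contact structures are tight. ``A stabilization of $L$'' means $S_+^aS_-^b(L)$ with $a,b\ge0$. Equality of Legendrian knots means Legendrian isotopy.

\subsection{Convex surfaces and bypasses} We recall the following from \cite{Gi91,H1}. A surface can be made convex by a $C^0$-small perturbation fixing given disjoint Legendrian curves on it, or its Legendrian boundary, provided their twisting $\tw$ relative to the surface is non-positive. Then $\tw(c)=-\frac12|c\cap\Gamma|$, where $\Gamma$ is the dividing set. Except on spheres, no closed dividing curve bounds a disk.

By Giroux flexibility, a convex torus can be put in \emph{standard form}. It then has a Legendrian divide between any two adjacent dividing curves, and is ruled by Legendrian curves of any other chosen slope, each meeting $\Gamma$ minimally. On a convex surface with Legendrian boundary, other than a disk, an outermost boundary-parallel dividing arc gives a bypass along that boundary component.

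\begin{lemma}\label{annulus}
Let $A$ be a convex annulus with Legendrian boundary $L\cup L'$, and suppose that no dividing arc has both ends on $L'$.
\begin{enumerate}
\item If $\tw(L')<0$, then $L$ is a stabilization of $L'$.
\item If $\tw(L')=0$, then $L$ is a stabilization of a knot with twisting $0$ that is a core of a small perturbation of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pushing $L$ across the bypass given by an outermost arc destabilizes $L$ and removes that arc \cite{EH01}. Remove in this way all arcs with both ends on $L$. In (2) the resulting knot misses $\Gamma$. In (1) the remaining dividing curves all cross the annulus, so by flexibility it can be foliated by Legendrian circles parallel to its boundary.
\end{proof}

Slopes $a/b$ and $a'/b'$ are \emph{Farey neighbors} if $|ab'-a'b|=1$. The neighbors of an integer $k$ are $\infty$ and the numbers $k\pm1/j$, $j\geq1$.

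\begin{theorem}[Honda \cite{H1}]\label{bypass}
Let a solid torus have two dividing curves of slope $s$, and attach a bypass along a ruling curve of slope $r$. Travel from $s$ to $r$ in $\R\cup\{\infty\}$, upward if the bypass is outside and downward if it is inside. The new torus has two dividing curves, whose slope is the last Farey neighbor of $s$ met on the way, $r$ included.
\end{theorem}

\subsection{Solid tori and standard neighborhoods} The next theorem holds for arbitrary tight solid tori and any choice of longitude.

\begin{theorem}[Giroux \cite{Gi00}, Honda \cite{H1}]\label{slopes}
Let $N\subset N'$ be concentric solid tori of slopes $s$ and $s'$.
\begin{enumerate}
\item Both slopes are finite, and $s\le s'$.
\item Each rational $r\le s$ is the slope of a concentric solid torus in the interior of $N$ with two dividing curves. If $s<s'$, each rational $r\in[s,s']$ is the slope of such a solid torus between $N$ and $N'$.
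\end{enumerate}
\end{theorem}

A solid torus with two dividing curves of integer slope $k$ is a standard neighborhood $N(K)$ of a Legendrian knot with $\tb(K)=k$. The knot and the neighborhood determine each other up to contact isotopy and flexibility \cite{Ka,EH01}.

A $(p,q)$-curve has framing $pq$ on its torus, so a Legendrian one has $\tb=pq+\tw$. The rotation numbers of the ruling curves and divides of a convex torus are winding numbers of a single section of $\xi$, so they are linear in the homology class \cite{EH01}. On $\partial N(K)$ a divide is isotopic to $K$, and a meridional ruling is an unknot with $\tb=-1$ and $\rot=0$. Therefore
\begin{equation}\label{inv}
\tb(K_{(p,q)})=pq-|p-q\tb(K)|,\qquad \rot(K_{(p,q)})=q\rot(K).
\end{equation}

\subsection{Basic slices and circle bundles} The remaining facts are needed only for negative cables. The region between concentric standard neighborhoods of slopes $n$ and $m$ is one of the two basic slices $B_\pm(K)=\overline{N(K)\setminus N(S_\pm K)}$, where $\tb(K)=m$. It is determined by $K$ and the sign, up to a contactomorphism of $S^3$.

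\begin{theorem}[Giroux \cite{Gi00}, Honda \cite{H1}]\label{slice}
The slice $B=B_\pm(K)$ is contactomorphic, preserving slopes, to the region of
\[
\bigl(T^2\times\R,\ \ker(d\phi-t\,d\theta)\bigr),\qquad \phi,\theta\in\R/\Z,
\]
bounded by small convex perturbations of $T^2\times\{n\}$ and $T^2\times\{m\}$. Any two boundary-parallel convex tori in $B$ with two dividing curves of slope $p/q$, in standard form with the same ruling slope, are related by a contactomorphism of $B$ that is the identity near $\partial B$.
\end{theorem}

The second statement holds because all basic slices on either side of such a torus have the sign of $B$, and this determines both sides.

The torus $T^2\times\{p/q\}$ is foliated by Legendrian lines of slope $p/q$. It has a convex perturbation with two dividing curves whose divides are two of these leaves. Let $K^\pm_{(p,q)}$ denote a leaf; it has $\tb=pq$. Its isotopy class depends only on $K$ and the sign, because Legendrian knots related by a coorientation-preserving contactomorphism of $(S^3,\xi_{std})$ are Legendrian isotopic (Eliashberg \cite{El}).

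\begin{theorem}[Giroux \cite{Gi01}, Honda \cite{H2}]\label{circle}
Let $F$ be a compact connected oriented surface with non-empty boundary. Consider a tight contact structure on $F\times S^1$ whose boundary is convex, in standard form, with fibers as divides and the curves $\partial F\times\{pt\}$ as rulings. It is isotopic relative to the boundary to an $S^1$-invariant structure.
\end{theorem}

In an invariant structure $F\times\{pt\}$ is convex, and the Legendrian fibers are those over its dividing set.

\section{Legendrian simplicity of cables}\label{main}

\subsection{Positive cables} The first three lemmas make no assumption on the width. Let $L$ be a Legendrian knot of type $\K_{(p,q)}$. We say that $L$ \emph{encloses} a solid torus $N$ if $L$ is a $(p,q)$-curve on the boundary of a smooth concentric solid torus containing $N$ in its interior. This property is preserved by isotopies of $N$ in $S^3\setminus L$.

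\begin{lemma}\label{key}
If $\tb(L)\le pq$, then either $L$ is a stabilization of some $K_{(p,q)}$ with $\tb(K)\le n$, or $L$ encloses a solid torus of slope greater than $n$.
\end{lemma}

\begin{proof}
By Legendrian approximation and stabilization of a core, $L$ encloses standard neighborhoods of slope at most $n$. Among these choose one, $N(K)$, whose slope $k$ is largest. Join $L$ to the ruling curve $c=K_{(p,q)}$ by an annulus outside $N(K)$. We have $\tw(L)\le0$ and $\tw(c)<0$, so the annulus can be made convex.

If no dividing arc has both ends on $c$, Lemma~\ref{annulus}(1) gives the first alternative. Otherwise there is a bypass along $c$, disjoint from $L$. Attaching it gives a thickening $N'$ that is still enclosed by $L$. If $k<n$, then $k+1<p/q$, and by Theorem~\ref{bypass} $N'$ is a standard neighborhood of slope $k+1$. This contradicts the choice of $K$. So $k=n$, and the slope of $N'$ lies in $(n,p/q]$.
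\end{proof}

\begin{lemma}\label{carry}
If $\tb(K)\le n$, then $(S_\pm K)_{(p,q)}=S_\pm^q(K_{(p,q)})$.
\end{lemma}

\begin{proof}
Join the two ruling curves by a convex annulus between $N(S_\pm K)$ and $N(K)$. An arc with both ends on $K_{(p,q)}$ would give a bypass inside $N(K)$. As $p/q>\tb(K)$, attaching it would give a slope that is infinite or greater than $\tb(K)$, contrary to Theorem~\ref{slopes}(1). So $(S_\pm K)_{(p,q)}$ is a stabilization of $K_{(p,q)}$ by Lemma~\ref{annulus}(1). By \eqref{inv}, $\tb$ drops by $q$ and $\rot$ changes by $\pm q$. Hence there are $q$ stabilizations, all of sign $\pm$.
\end{proof}

\begin{lemma}\label{divide}
Let $\K$ be Legendrian simple. A triple $(K,a,b)$, with $K$ Legendrian of type $\K$ and $0\le a,b<q$, is determined by the numbers
\begin{equation}\label{tr}
t=pq-p+q\tb(K)-a-b,\qquad r=q\rot(K)+a-b .
\end{equation}
\end{lemma}

\begin{proof}
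Since $\tb(K)\pm\rot(K)$ is odd, modulo $2q$ we have
\[
t-r\equiv pq-p+q-2a,\qquad t+r\equiv pq-p+q-2b .
\]
This determines $a$ and $b$. Then \eqref{tr} determines $\tb(K)$ and $\rot(K)$, and hence $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
The hypothesis gives $\omega(\K)\le n$. So every Legendrian $K$ of type $\K$ has $\tb(K)\le n$, and the second alternative of Lemma~\ref{key} never occurs. Thus every $L$ with $\tb(L)\le pq$ has the form $S_+^aS_-^b(K_{(p,q)})$. In particular no $L$ has $\tb(L)=pq$. None has $\tb(L)>pq$ either, since it could be stabilized to $\tb=pq$.

By Lemma~\ref{carry} we may take $a,b<q$. The invariants of $L$ are then the numbers \eqref{tr}, so Lemma~\ref{divide} gives both simplicity and the uniqueness of $(K,a,b)$.

In terms of these triples, $S_+$ sends $(K,a,b)$ to $(K,a+1,b)$ if $a<q-1$, and to $(S_+K,0,b)$ if $a=q-1$. The rule for $S_-$ is analogous. So a triple fails to destabilize exactly when $a=b=0$ and $K$ is non-destabilizable. The numerical statements follow from \eqref{inv}.
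\end{proof}

\subsection{Negative cables} Assume now that $\overline{\tb}(\K)\ge m$ and that \eqref{star} holds. Both follow from the hypothesis of Theorem~\ref{neg} and Theorem~\ref{slopes}(2), since $m\le\ell\omega(\K)$. By Theorem~\ref{slopes}(2) again, the thickening in \eqref{star} can be taken to be a standard neighborhood. Put $d=qm-p$, so that $0<d<q$. We call a knot in $B_\pm(K)$ \emph{linear} if it is smoothly isotopic in $B_\pm(K)$ to $K^\pm_{(p,q)}$.

\begin{lemma}\label{sandwich}
Let $V$ be a solid torus with core of type $\K_{(p,q)}$ and two dividing curves, of slope $pq$ or $pq+1/j$ with $j\ge1$ an integer. Then $V$ lies in the interior of some $B_\pm(K)$ with $\tb(K)=m$, and its core is linear.
\end{lemma}

\begin{proof}
Enlarge $V$ slightly within an invariant neighborhood of its boundary. The enlarged boundary carries two Legendrian curves of slope $pq$, which are divides with twisting $0$ or rulings with twisting $-1$. Since $pq$ is the framing of the cabling torus, there are two parallel copies of that torus with $V$ between them, each tangent to the enlarged boundary along one of these curves. Make them convex, fixing the curves. Call the inner one $T_1$ and the outer one $T_2$.

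The dividing set of $T_i$ meets a $(p,q)$-curve at most twice. So its slope $s_i$ is $p/q$ or a Farey neighbor of $p/q$. It follows that $|s_i-p/q|\le1/q$, and thus $n\le s_i\le m$. Moreover $s_2\ge p/q$. Indeed, $V$ has a Legendrian core with $\tb=pq$, and this lies on a convex torus of slope $p/q$ between $T_1$ and $T_2$.

If $s_2=m$, then $T_2$ has just two dividing curves and bounds a standard neighborhood. Otherwise \eqref{star} puts $T_2$ inside a standard neighborhood of slope $m$. Inside $T_1$ there is a standard neighborhood of slope $n$. The region between the two neighborhoods is the required slice.
\end{proof}

\begin{lemma}\label{width}
We have $\overline{\tb}(\K_{(p,q)})=\omega(\K_{(p,q)})=pq$.
\end{lemma}

\begin{proof}
The knots $K^\pm_{(p,q)}$ have $\tb=pq$, so it suffices to show that $\omega(\K_{(p,q)})\le pq$. If not, Theorem~\ref{slopes}(2) gives a solid torus $V$ as in Lemma~\ref{sandwich} with slope $pq+1/j$. By that lemma and Theorem~\ref{slice}, we may regard $V$ as lying in $T^2\times\R$ with linear core.

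Pass to the cover corresponding to the cyclic subgroup generated by this core. In the coordinates
\[
\theta\in\R/q\Z,\qquad z=\phi-\tfrac pq\theta,\qquad y=t-\tfrac pq,
\]
the cover is $S^1\times\R^2$ with contact form $dz-y\,d\theta$. The solid torus $V$ lifts homeomorphically. The isotopy from its core to a leaf lifts to an isotopy to $\{y=z=0\}$, and takes the framing $pq$ to the contact framing of that circle.

For large $R$, the standard neighborhood $\{y^2+z^2\le R^2\}$ is therefore a thickening of the lift. In the contact framing it has slope $0$, while the lift has slope $1/j$. This contradicts Theorem~\ref{slopes}(1).
\end{proof}

\begin{lemma}\label{top}
A linear Legendrian knot $L$ in the interior of $B_\pm(K)$ with $\tb(L)=pq$ is Legendrian isotopic to $K^\pm_{(p,q)}$.
\end{lemma}

\begin{proof}
Let $V$ be a small standard neighborhood of $L$. The construction of $T_1$ and $T_2$ in Lemma~\ref{sandwich}, carried out in the slice, gives convex tori of slope $p/q$ on both sides of $V$. By Theorem~\ref{slopes}(2) we may replace them by tori farther from $V$ that have the same slope and two dividing curves.

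Write the region between them as $H\times S^1$, where $H$ is an annulus, $L$ is a fiber and $V$ is a union of fibers. All dividing curves on $\partial V$ and $\partial H\times S^1$ are parallel to the fibers. The structure on $V$ is $S^1$-invariant. By Theorem~\ref{circle}, applied to the complement of $V$, we may assume that the structure on all of $H\times S^1$ is invariant. Then $L$ lies over a point of $\Gamma_H$.

The set $\Gamma_H$ has two endpoints on each component of $\partial H$. An arc with both ends on one component would give a bypass. This would produce a torus of slope different from $p/q$ in $H\times S^1$, contrary to Theorem~\ref{slopes}(1). So $\Gamma_H$ consists of two arcs crossing $H$. The fibers over one of them form a Legendrian isotopy from $L$ to a divide on $\partial H\times S^1$. By Theorem~\ref{slice}, a contactomorphism of $S^3$ supported in the slice takes this divide to a leaf. Eliashberg's theorem finishes the proof.
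\end{proof}

\begin{lemma}\label{rel}
If $\tb(K)=m$, then $\rot(K^\pm_{(p,q)})=q\rot(K)\pm d$ and
\[
K_{(p,q)}=S_\mp^{d}\bigl(K^\pm_{(p,q)}\bigr),\qquad
(S_\pm K)_{(p,q)}=S_\pm^{q-d}\bigl(K^\pm_{(p,q)}\bigr).
\]
\end{lemma}

\begin{proof}
The two ruling curves lie on the boundary of $B_\pm(K)$, and each cobounds a convex annulus with a leaf. By Lemmas~\ref{annulus}(2) and~\ref{top}, both are stabilizations of $K^\pm_{(p,q)}$. By \eqref{inv} they involve $d$ and $q-d$ stabilizations respectively, and the rotation number of the second minus that of the first is $\pm q$. As there are only $q$ stabilizations in total, all the signs are forced.
\end{proof}

\begin{lemma}\label{gen}
Every Legendrian $L$ of type $\K_{(p,q)}$ is a stabilization of some $K_{(p,q)}$ with $\tb(K)\le n$, or of some $K^\pm_{(p,q)}$ with $\tb(K)=m$.
\end{lemma}

\begin{proof}
We have $\tb(L)\le pq$ by Lemma~\ref{width}. By Lemma~\ref{key} we may assume that $L$ encloses a solid torus of slope greater than $n$. The enclosing torus can be made convex fixing $L$, and it then has slope $s>n$. If $s\ge p/q$, a parallel convex torus of slope $p/q$ lies inside it. If $s<p/q$, one lies outside it, by \eqref{star}. Join $L$ to a divide on this torus by a convex annulus. By Lemma~\ref{annulus}(2), $L$ is a stabilization of a knot with $\tb=pq$. That knot is some $K^\pm_{(p,q)}$, by Lemmas~\ref{sandwich} and~\ref{top}.
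\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
For $a,b\ge0$ define
\[
[K;a,b]=\begin{cases}
S_+^aS_-^b(K_{(p,q)})&\text{if }\tb(K)\le n,\\
S_+^{a-d}S_-^{b}(K^+_{(p,q)})&\text{if }\tb(K)=m\text{ and }a\ge d,\\
S_+^{a}S_-^{b-d}(K^-_{(p,q)})&\text{if }\tb(K)=m\text{ and }b\ge d.
\end{cases}
\]
By Lemma~\ref{rel}, the last two lines agree when both apply, and in all cases the invariants of $[K;a,b]$ are the numbers \eqref{tr}. Lemmas~\ref{carry} and~\ref{rel} give
\[
[K;a+q,b]=[S_+K;a,b],\qquad [K;a,b+q]=[S_-K;a,b].
\]
So by Lemma~\ref{gen} every Legendrian representative is $[K;a,b]$ with $a,b<q$. Simplicity follows from Lemma~\ref{divide}.

Lemma~\ref{width} gives the width and the maximal $\tb$. The maximal representatives are the $K^\pm_{(p,q)}$, with rotation numbers $q\rot(K)\pm d$. The rotation $(x,y,z)\mapsto(x,-y,-z)$ of standard contact $\R^3$ preserves oriented knot types and $\tb$, and negates $\rot$. Hence these numbers form the set of all $\pm(q\rot(K)-d)$, as claimed.
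\end{proof}

\subsection{The lower width as an infimum}\label{inf} We finish with the claim made in Remark~\ref{reading}. Suppose only that the infimum of the slopes of non-thickenable tori is an integer greater than $p/q$. Then some solid torus has slope at least $m$, so $\overline{\tb}(\K)\ge m$. Also $\K$ is non-trivial, since an unknotted solid torus can always be thickened by shrinking its complement. It remains to check \eqref{star}.

\begin{proposition}
Suppose that $\K$ is non-trivial, $m\neq0$, and no solid torus of slope in $(n,m)$ is non-thickenable. Then \eqref{star} holds.
\end{proposition}

\begin{proof}
Suppose that $N$ violates \eqref{star}. Then every thickening of $N$ has slope in $(n,m)$ and can be thickened to a larger slope. We consider only thickenings with two dividing curves. For $s\in(n,m)$, let $u(s)\le m$ be the largest Farey neighbor of $s$. Call a thickening of slope $s$ \emph{blocked} if it has no thickening of slope $u(s)$. Since $u$ lowers denominators and $m$ is never reached, there is a blocked thickening $N_0$.

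For a blocked $N'$, let $\rho(N')$ be the rotation number of a ruling curve of slope $0$. Let $\Sigma$ be a convex Seifert surface of minimal genus for this curve, outside $N'$. It has no boundary-parallel dividing arc, since by Theorems~\ref{bypass} and~\ref{slopes}(1) the resulting bypass would give slope $u(s)$. Weight each component of $\Sigma\setminus\Gamma$ by its Euler characteristic minus half the number of adjacent arcs. These weights are non-positive. Their sum is $\chi(\Sigma)$, and their signed sum is $\chi(\Sigma_+)-\chi(\Sigma_-)=\rho(N')$. So $|\rho(N')|\le-\chi(\Sigma)$, a bound depending only on $\K$.

Given a blocked $N_i$ of slope $s_i$, choose a thickening $N_{i+1}$ whose slope $s_{i+1}$ is the largest Farey neighbor of $s_i$ that occurs. The next larger neighbor of $s_i$ is $w_i=u(s_{i+1})$, and $s_{i+1}$ is the mediant of $s_i$ and $w_i$. No thickening of $N_i$ has slope $w_i$, so $N_{i+1}$ is blocked. The layer between $N_i$ and $N_{i+1}$ is a basic slice. By the formula for its relative Euler class \cite{H1}, $\rho(N_{i+1})-\rho(N_i)$ is plus or minus the numerator of $w_i$, according to the sign of the slice.

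The numerators of the $w_i$ are thus bounded. The $w_i$ are non-increasing and lie in $[s_0,m]$, which does not contain $0$. So they equal a fixed $w\ne0$ for all $i\ge i_0$. The corresponding slices form a continued fraction block, and the signs in any finite part of such a block can be permuted by choosing new intermediate tori \cite{H1}. For any $j$, move $j$ equal signs to the front. This gives a thickening of $N_{i_0}$ of slope $s_{i_0+j}$, which is blocked because $u(s_{i_0+j})=w$. Its $\rho$ differs from $\rho(N_{i_0})$ by at least $j$, contradicting the bound for large $j$.
\end{proof}

\end{document}
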